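\documentclass{amsart}
\usepackage{amssymb, latexsym}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Subspaces with a given number of ranks]
{A theorem of Flanders type for subspaces of \\ bilinear forms with a given number of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $n$-dimensional vector space over a field $K$, and let $\M$ be a space of bilinear forms on $V$ whose non-zero members have exactly $r$ different ranks, the largest being $m$. Gow proved that $\dim\M\leq rn$ when $m\leq\lceil n/2\rceil$ and $|K|>m$, and asked whether the condition on $m$ can be relaxed. We show that the condition can be removed altogether when $K$ is algebraically closed, and we find all the subspaces of dimension $rn$. They are the spaces of all matrices supported on $r$ rows or on $r$ columns and, when $n=2r+1$, the space of all alternating matrices. Thus the theorem of Flanders on spaces of bounded rank depends only on how many ranks occur, and not on their size. Over any field with $|K|>m$, we show that only the even ranks need be restricted, so that the constant rank conjecture is true for odd rank. Over finite fields with $|K|>m$ we obtain $\dim\M\leq r(3n-1)/2$ for all sets of ranks. An example with $n=7$ shows that some hypothesis on the field or on the ranks is necessary.
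\end{abstract}
\maketitle

\section{Introduction}

\noindent Throughout, $V$ is a vector space of finite dimension $n$ over a field $K$, and $V^*$ is its dual. We write $\Bil(V)$ for the space of bilinear forms on $V\times V$ and $\Alt(V)$ for the subspace of alternating forms. The left and right radicals of a form $f$ are denoted by $\rad_L f$ and $\rad_R f$. For $\phi$, $\psi$ in $V^*$, the form $(x,y)\mapsto\phi(x)\psi(y)$ is written $\phi\otimes\psi$.

\begin{definition}
For a subspace $\M$ of $\Bil(V)$, we denote by $\rank(\M)$ the set of ranks of the non-zero forms in $\M$. The \emph{largest rank} of $\M$ is the largest of these, or $0$ if $\M=0$.
\end{definition}

A classical theorem of Flanders \cite{F} says that if every form in $\M$ has rank at most $r$, then $\dim\M\leq rn$. Equality holds only for the spaces $A\otimes V^*$ and $V^*\otimes A$, where $A$ is an $r$-dimensional subspace of $V^*$. The assumptions that Flanders made about the field were later removed; see \cite{AL}, \cite{Me} and, for a recent account, \cite{dSP}.

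Gow \cite{G3} considered the much weaker hypothesis that $|\rank(\M)|=r$. Writing $m$ for the largest rank, he proved that
\[
\dim\M\leq rn
\]
if $m\leq\lceil n/2\rceil$ and $|K|\geq m+1$ (\cite{G3}, Theorem 18), and he asked whether the condition on $m$ is needed. For larger $m$ his method gives a bound that may be almost $2rn$. The case $r=1$ is the constant rank conjecture, which goes back to Beasley and Laffey \cite{BL}. It holds over finite fields with $|K|\geq m+1$ by \cite{G1}, and over the complex numbers by combining Westwick's bound $2n-2m+1$, \cite{W}, with Gow's bound $\max(n,2m-1)$.

Our main result answers Gow's question over an algebraically closed field of any characteristic. In this case
\[
\dim\M\leq rn
\]
whatever the $r$ ranks may be (Theorem \ref{main_bound}). Moreover, equality holds precisely when $\M$ is one of the spaces $A\otimes V^*$, $V^*\otimes A$ of Flanders, or when $n=2r+1$ and $\M$ is equivalent to $\Alt(V)$ (Theorem \ref{equality}). Here two subspaces are called equivalent if one is obtained from the other by independent changes of basis in the two variables. By adding zero rows, we also get the bound $rn$ for spaces of $n'\times n$ matrices with $n'\leq n$.

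The proof has two ingredients. The first is a structure theorem (Theorem \ref{structure}). Gow's induction passes from $\M$ to the subspace of forms having a given vector in their left or right radical. We show that if neither choice lowers the largest rank, then for a general vector this subspace is equivalent to a space of alternating forms. The second is an inequality, derived from a theorem of Bruns, that limits how fast the largest rank can fall when more and more general vectors are put into the radical (Theorem \ref{key_inequality}). Roughly speaking, the first ingredient charges $2i-1$ dimensions for a rank $i$ and the second charges $2n-2i+1$. The two charges have mean $n$, and the work lies in combining them.

The structure theorem has consequences for other fields. Suppose only that $|K|\geq m+1$. Then $\dim\M\leq rn$ provided that no \emph{even} member of $\rank(\M)$ exceeds $\lceil n/2\rceil$ (Theorem \ref{parity}). In particular, the constant rank conjecture is true whenever the rank is odd. If $K$ is also finite, then $\dim\M\leq r(3n-1)/2$ for every set of ranks (Theorem \ref{finite}). We have not been able to decide whether $rn$ is the correct bound for finite fields in general.

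Some hypothesis is needed in these results. Gow and Quinlan \cite{GQ} conjectured that for odd $n$, a subspace of $\Alt(V)$ of constant rank $n-1$ has dimension at most $n$. We finish with a short construction, over a suitable infinite field, of such a subspace of dimension $8$ with $n=7$ (Theorem \ref{example}).

\section{Radicals of the forms of largest rank}

\noindent In Sections 2 to 5, the field $K$ is algebraically closed. A property holds for a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset.

We follow the notation of \cite{G3}. For $u$ in $V$, the linear maps $\epsilon_u$, $\eta_u$ from $\Bil(V)$ to $V^*$ are given by $\epsilon_u(f)=f(u,\cdot)$ and $\eta_u(f)=f(\cdot,u)$. Their kernels in a subspace $\M$ are $\M_u^L$ and $\M_u^R$. Both have codimension at most $n$ in $\M$.

In the rest of this section, $\M$ is a non-zero subspace of $\Bil(V)$ with largest rank $m$. Our first lemma is due to Flanders \cite{F} and Atkinson \cite{A}. Its first assertion is also Theorem 1 of \cite{G3}.

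\begin{lemma}\label{atkinson}
Let $f\in\M$ have rank $m$, and let $u\in\rad_Lf$, $w\in\rad_Rf$ and $g\in\M$. Then $g(u,w)=0$. Furthermore, if $x$ and $y$ satisfy $f(x,\cdot)=g(u,\cdot)$ and $f(\cdot,y)=g(\cdot,w)$, then $f(x,y)=0$.
\end{lemma}

\begin{proof}
Choose bases in the two variables so that $f$ and $g$ have matrices
\[
\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad \begin{pmatrix}E&B\\C&D\end{pmatrix},
\]
with $A$ invertible of size $m$. Since $f+tg$ has rank at most $m$ for all $t$, we have $tD=t^2C(A+tE)^{-1}B$ as an identity of rational functions in $t$. Hence $D=0$ and $CA^{-1}B=0$. The first equation gives $g(u,w)=0$.

Let $u'$, $w'$ be the last $n-m$ coordinates of $u$, $w$, and let $x'$, $y'$ be the first $m$ coordinates of $x$, $y$. Then $x'^TA=u'^TC$ and $Ay'=Bw'$. It follows that $f(x,y)=u'^TCA^{-1}Bw'=0$.
\end{proof}

\begin{definition}
Let $Y(\M)$ be the Zariski closure in $V$ of the union of the left radicals of the forms of rank $m$ in $\M$. We say that $\M$ is \emph{left dense} if $Y(\M)=V$. The term \emph{right dense} is defined in the same way, using right radicals.
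\end{definition}

If $\M$ is left dense, then $m<n$. If it is not, then $\M_u^L$ contains no form of rank $m$ for any $u$ outside $Y(\M)$.

\begin{lemma}\label{incidence}
The variety $Y=Y(\M)$ is irreducible. Put $s=\dim Y-(n-m)$.

{\rm(a)} We have $\dim\epsilon_u(\M)\leq s$ for all $u$ in $Y$. For general $u$ in $Y$, equality holds and $\M_u^L$ contains a form of rank $m$.

{\rm(b)} If $Y\neq V$, then $\dim\epsilon_u(\M)>s$ for general $u$ in $V$.
\end{lemma}

\begin{proof}
The pairs $(f,u)$ with $f\in\M$, $\rank f=m$ and $u\in\rad_Lf$ form a vector bundle over a dense open subset of $\M$. They therefore form an irreducible variety of dimension $\dim\M+n-m$, and $Y$ is the closure of its image in $V$. A non-empty fibre over $u$ is a dense open subset of $\M_u^L$. Hence, for general $u$ in $Y$, the space $\M_u^L$ contains a form of rank $m$ and has dimension $\dim\M-s$. Part (a) follows by semicontinuity.

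Suppose that the conclusion of (b) fails. Then $s$ is the maximum of $\dim\epsilon_u(\M)$ over $V$. The spaces $\M_u^L$ form a vector bundle over the open subset of $V$ where this maximum is attained. The total space is irreducible, and by (a) it contains a pair $(f,u)$ with $\rank f=m$. Such pairs are then dense in it, and so $Y=V$.
\end{proof}

\begin{definition}
A subspace $\N$ of $\Bil(V)$ is of \emph{alternating type on} a vector space $T$ if there are surjective linear maps $\alpha,\beta:V\to T$ such that each $h$ in $\N$ is given by
\[
h(x,y)=h'(\alpha x,\beta y)
\]
for some $h'$ in $\Alt(T)$.
\end{definition}

This property passes to subspaces. The left and right radicals of $h$ are the inverse images of $\rad h'$ under $\alpha$ and $\beta$. Consequently, a subspace of alternating type is left dense if and only if it is right dense.

\begin{theorem}\label{structure}
Suppose that $\M$ is both left and right dense. Then for general $u$ in $V$, the subspace $\M_u^L$ has codimension $m$ in $\M$, contains a form of rank $m$, and is of alternating type on a space $T$ of dimension $m$. Here $\alpha u=0$, and $\ker\beta$ is the subspace of $V$ annihilated by $\epsilon_u(\M)$. In particular, $m$ is even.
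\end{theorem}

\begin{proof}
The triples $(f,u,w)$ with $f\in\M$ of rank $m$, $u\in\rad_Lf$ and $w\in\rad_Rf$ form an irreducible variety. By hypothesis, both of its projections to $V$ are dominant. Lemma \ref{incidence} and its right-handed version show that a general $u$ belongs to a triple for which
\[
\dim\epsilon_u(\M)=\dim\eta_w(\M)=m.
\]
Fix such a triple, and put $L=\rad_Lf$, $R=\rad_Rf$.

Let $h$ be any form of rank $m$ in $\M_u^L$. By Lemma \ref{atkinson}, $\epsilon_u(\M)$ lies in the annihilator of $\rad_Rh$, and by dimension it equals this annihilator. Thus $\rad_Rh=R$. The forms of rank $m$ are dense in $\M_u^L$, so $R$ lies in the right radical of every member of $\M_u^L$. In particular $\M_u^L\leq\M_w^R$. These two subspaces have the same dimension, so they are equal, and we call them $\N$. By symmetry, $\eta_w(\M)$ is the annihilator of $L$, and $L$ lies in the left radical of every member of $\N$.

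Put $T=(\M/\N)^*$ and define $\alpha,\beta:V\to T$ by
\[
(\alpha x)(g)=g(x,w),\qquad(\beta y)(g)=g(u,y),\qquad g\in\M.
\]
Their kernels are $L$ and $R$, so both are surjective. Each $h$ in $\N$ is therefore of the form $h'(\alpha x,\beta y)$ for a unique $h'$ in $\Bil(T)$.

Suppose that $h\in\N$ has rank $m$, and let $H$ be the invertible matrix of $h'$ in some basis of $T$. Let $g\in\M$, and let $z$ be the coordinate vector of its image in $\M/\N=T^*$. Choose $x$ and $y$ such that $\alpha x$ and $\beta y$ have coordinate vectors $(H^T)^{-1}z$ and $H^{-1}z$. Then $h(x,\cdot)=g(u,\cdot)$ and $h(\cdot,y)=g(\cdot,w)$. Lemma \ref{atkinson}, applied to $h$, gives
\[
0=h(x,y)=z^TH^{-1}z.
\]
Since $z$ is arbitrary, $H^{-1}$ is alternating, and hence so is $H$. By density, $h'$ is alternating for every $h$ in $\N$.
\end{proof}

\section{Subspaces determined by general vectors}

\noindent Let $\M$ be a non-zero subspace of $\Bil(V)$ with largest rank $m$. For $\bu=(u_1,\ldots,u_k)$ in $V^k$, let $\M_\bu$ be the subspace of forms in $\M$ whose left radical contains every $u_i$.

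Let $\rho_k$ be the maximum codimension of $\M_\bu$ in $\M$. It is attained on a dense open subset of $V^k$. Over this subset the spaces $\M_\bu$ form a vector bundle, whose total space we call $E_k$. Let $j_k$ be the largest rank of a form occurring in $E_k$. For general $\bu$, the subspace $\M_\bu$ has codimension $\rho_k$ and largest rank $j_k$. We have $\rho_0=0$ and $j_0=m$, while $\rho_n=\dim\M$ and $j_n=0$. We put
\[
\delta_k=\rho_{k+1}-\rho_k,\qquad\gamma_k=\rho_k-kj_k.
\]

Fix a general point $(u_1,\ldots,u_{n+1})$ of $V^{n+1}$ and put $\N_k=\M_{(u_1,\ldots,u_k)}$. Then $\N_k$ has codimension $\rho_k$ and largest rank $j_k$. By openness, the general values of the invariants are still attained when $u_{k+1}$, $u_{k+2}$ are replaced by a general pair of vectors. In particular, $\delta_k=\dim\epsilon_v(\N_k)$ for general $v$. As the subspaces $\N_k$ decrease, we obtain
\[
j_0\geq j_1\geq j_2\geq\cdots,\qquad n\geq\delta_0\geq\delta_1\geq\delta_2\geq\cdots.
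\]

We use the following theorem of Bruns (\cite{B}, Corollary 1). If a matrix of size $a\times b$ over a noetherian ring has all minors of size $i+1$ equal to zero, and its minors of size $i$ generate a proper ideal, then this ideal has height at most $a+b-2i+1$. On localizing a coordinate ring at each minimal prime of the ideal, we obtain the next statement.

\begin{lemma}\label{bruns}
Let $X$ be an irreducible closed subvariety of $\Bil(V)$ on which the largest rank is $i>0$. Then every irreducible component of $\{f\in X:\rank f<i\}$ has codimension at most $2n-2i+1$ in $X$.
\end{lemma}

\begin{theorem}\label{key_inequality}
For each $k\geq0$ we have
\[
\gamma_{k+1}-\gamma_k\leq\sum_i(2n-2i+1),
\]
where the sum extends over those $i$ in $\rank(\M)$ that satisfy $j_{k+1}<i\leq j_k$.
\end{theorem}

\begin{proof}
Put $d=\dim\M$ and let $\Sigma$ denote the sum in the statement. Let $X$ be the closure of the image of $E_k$ in $\M$. It is irreducible, and the largest rank on it is $j_k$. The variety $E_k$ has dimension $kn+d-\rho_k$, and its fibre over a form of rank $j_k$ has dimension at most $k(n-j_k)$. Hence
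\[
\dim X\geq d-\rho_k+kj_k=d-\gamma_k.
\]

Choose $\bu=(u_1,\ldots,u_{k+1})$ general. Then $\M_\bu$ is contained in $X$. If the largest rank on $X$ exceeds $j_{k+1}$, replace $X$ by a component of its locus of smaller rank that contains $\M_\bu$. Repeat this for as long as possible. The largest ranks of the successive varieties are different members of $\rank(\M)\cup\{0\}$. By Lemma \ref{bruns}, we arrive at an irreducible variety $X'$, containing $\M_\bu$, on which the largest rank is $j=j_{k+1}$ and which satisfies
\[
\dim X'\geq d-\gamma_k-\Sigma.
\]

Take $f$ of rank $j$ in $\M_\bu$, and choose $w_1,\ldots,w_j$ so that the functionals $f(\cdot,w_l)$ are linearly independent. Let $\Omega$ be the open subset of $X'$ consisting of those $g$ for which the functionals $g(\cdot,w_l)$ are linearly independent. A form $g$ in $\Omega$ has rank exactly $j$, so a vector $u$ lies in $\rad_Lg$ if and only if $g(u,w_l)=0$ for all $l$. Thus the non-empty set $\M_\bu\cap\Omega$ is defined in $\Omega$ by $(k+1)j$ equations. Krull's principal ideal theorem gives
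\[
d-\rho_{k+1}=\dim\M_\bu\geq\dim X'-(k+1)j_{k+1}.
\]
The last two displayed inequalities together yield $\gamma_{k+1}\leq\gamma_k+\Sigma$.
\end{proof}

\begin{lemma}\label{stalls}
Suppose that $\M$ is both left and right dense. Then $j_1=j_0$. Moreover, whenever $j_{k+1}=j_k>0$, we have
\[
\delta_k=j_k,\qquad\delta_{k+1}\leq j_k-1,\qquad j_{k+2}<j_k.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{structure}, $j_1=j_0$ and $\N_1$ is of alternating type. Suppose that $j_{k+1}=j_k>0$. Then $\N_k$ is left dense. It is also right dense: this is our hypothesis if $k=0$, and it follows from the inclusion $\N_k\leq\N_1$ if $k\geq1$.

We apply Theorem \ref{structure} to $\N_k$. For general $v$, the subspace $(\N_k)_v^L$ has codimension $j_k$ in $\N_k$ and is of alternating type on a space $T$ of dimension $j_k$. The first fact gives $\delta_k=j_k$. For general $v'$ we have $\alpha v'\neq0$. Putting a non-zero vector of $T$ into the radical of an alternating form on $T$ imposes at most $j_k-1$ linear conditions, and makes the form degenerate. This proves the other two assertions.
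\end{proof}

\section{The dimension bound over an algebraically closed field}

\noindent We first treat the case in which the induction used in \cite{G3} cannot begin.

\begin{theorem}\label{dense_bound}
Let $\M$ be a non-zero subspace of $\Bil(V)$ that is both left and right dense, and let $r=|\rank(\M)|$. Then $\dim\M\leq rn$. If equality holds, then $n=2r+1$ and the largest rank of $\M$ is $2r$.
\end{theorem}

\begin{proof}
We keep the notation of Section 3. Let $t_k$ be the number of members of $\rank(\M)$ that exceed $j_k$, and put
\[
c_k=n-j_k,\qquad e_k=n-\delta_k,\qquad s_k=k-t_k,\qquad D_k=t_kc_k-\gamma_k.
\]
Let $\ell$ be the least index with $j_\ell=0$. Then $D_0=0$ and $D_\ell=rn-\dim\M$. We shall prove that the sequence $D_0,\ldots,D_\ell$ does not decrease.

Call an index $k<\ell$ a \emph{pause} if $j_{k+1}=j_k$, and a \emph{fall} otherwise. At a pause we have $\delta_k=j_k$ by Lemma \ref{stalls}, so that $\gamma_{k+1}=\gamma_k$ and $D_{k+1}=D_k$. The same lemma shows that $0$ is a pause and that each pause is followed by a fall. At most $t_k$ of the indices below $k$ are falls, and so at most $t_k+1$ are pauses. Hence
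\begin{equation}\label{count}
s_k\leq t_k+1.
\end{equation}
The sequence $e_k$ does not decrease, and $e_k\geq1$ because $\delta_0=m<n$.

We prove by induction on $k$ that every fall $k$ satisfies
\begin{equation}\label{invariant}
s_k(c_k+1)\leq(t_k+1)e_k.
\end{equation}
If $k-1$ is a pause, Lemma \ref{stalls} gives $e_k\geq c_k+1$, and \eqref{invariant} follows from \eqref{count}. It remains to take a fall $k$ satisfying \eqref{invariant} and to show two things: that $D_{k+1}\geq D_k$, and that \eqref{invariant} holds with $k+1$ in place of $k$.

We write $c$, $e$, $s$, $t$ for $c_k$, $e_k$, $s_k$, $t_k$, and we put
\[
g=j_k-j_{k+1},\qquad a=t_{k+1}-t-1,\qquad s'=s-a,\qquad b=t+1-a.
\]
Thus $a\geq0$ is the number of ranks lying strictly between $j_{k+1}$ and $j_k$, and $s'=s_{k+1}$. Since $k=s+t$, the definitions give
\begin{equation}\label{gamma_step}
\gamma_{k+1}-\gamma_k=c-e+(t+1+s)g.
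\end{equation}
On substituting this and $t_{k+1}c_{k+1}=(t+1+a)(c+g)$, we find that
\begin{equation}\label{D_step}
D_{k+1}-D_k=e+ac-s'g.
\end{equation}

In Theorem \ref{key_inequality}, the rank $j_k$ contributes $2c+1$ to the sum, and each of the other $a$ ranks contributes at most $2c+2g-1$. By \eqref{gamma_step},
\[
c-e+(t+1+s)g\leq2c+1+a(2c+2g-1).
\]
This may be rewritten as
\begin{equation}\label{gap}
(b+s')g\leq(e+ac)+(c+1+ac)-a.
\end{equation}
We claim that
\begin{equation}\label{claim}
s'g\leq e+ac.
\end{equation}
If $s'\leq0$, this holds strictly. Suppose that $s'>0$. Then $s'\leq b$ by \eqref{count}. Using \eqref{count} again, and then \eqref{invariant}, we have
\[
\frac{s'}{b}=\frac{s-a}{t+1-a}\leq\frac{s}{t+1}\leq\frac{e}{c+1}.
\]
It follows that $s'(c+1+ac)\leq b(e+ac)$. We multiply \eqref{gap} by $s'$ and obtain
\[
(b+s')s'g\leq(b+s')(e+ac)-s'a.
\]
This proves \eqref{claim}. It also shows that equality in \eqref{claim} forces
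\begin{equation}\label{tight}
a=0,\qquad s>0,\qquad sg=e,\qquad s(c+1)=(t+1)e.
\end{equation}

By \eqref{D_step} and \eqref{claim}, $D_{k+1}\geq D_k$. Furthermore, \eqref{claim} and \eqref{invariant} give
\[
s_{k+1}(c_{k+1}+1)=(s-a)(c+1)+s'g\leq s(c+1)+e\leq(t+2)e\leq(t_{k+1}+1)e_{k+1}.
\]
The induction is complete, and we conclude that $\dim\M\leq rn$.

Now suppose that $\dim\M=rn$. Then \eqref{tight} holds at every fall, so that $g=(c+1)/(t+1)$ there. It follows that the ratio $(c_k+1)/(t_k+1)$ is unchanged by a fall, and it is certainly unchanged by a pause. Taking $k=0$ and $k=\ell$, we see that every fall has the same value of $g$, and that
\[
g=n-m+1\geq2,\qquad n+1=(r+1)g.
\]
The index $1$ is a fall with $s_1=1$. Hence $e_1=g$, which means that $\delta_1=m-1$. Also $j_2=m-g$, and no member of $\rank(\M)$ lies strictly between $j_2$ and $m$.

By Theorem \ref{structure}, we may regard $\N_1$ as a subspace of $\Bil(T)$, where $\dim T=m$. We apply Theorem \ref{key_inequality}, with $k=0$, to this subspace. The left side is $\delta_1-j_2=g-1$. The right side has the single term $2m-2m+1=1$. Therefore $g=2$, and so $n=2r+1$ and $m=2r$.
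\end{proof}

\begin{theorem}\label{main_bound}
Let $K$ be algebraically closed, let $\M$ be a subspace of $\Bil(V)$, and let $r=|\rank(\M)|$. Then
\[
\dim\M\leq rn.
\]
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $\M$ is not left dense, choose $u$ outside $Y(\M)$. Then $\M_u^L$ has at most $r-1$ ranks and has codimension at most $n$ in $\M$, so the bound follows. The same argument applies if $\M$ is not right dense. The remaining case is Theorem \ref{dense_bound}.
\end{proof}

\section{Subspaces of dimension $rn$}

\noindent We begin with the dense case, in which the space of all alternating forms appears.

\begin{lemma}\label{glue}
Let $\M$ be a non-zero subspace that is both left and right dense, and suppose that $\dim\M=rn$, where $r=|\rank(\M)|$. Then $n=2r+1$ and $\M$ is equivalent to $\Alt(V)$.
\end{lemma}

\begin{proof}
By Theorem \ref{dense_bound}, $n=2r+1$ and $m=2r$. Let $G$ be a dense open subset of $V\setminus\{0\}$ on which the conclusions of Theorem \ref{structure} hold. For $u$ in $G$, the space $\epsilon_u(\M)$ annihilates a unique one-dimensional subspace $R_u$, and $u\mapsto R_u$ is a morphism from $G$ to $\mathbb{P}(V)$. The line $R_u$ is the right radical of each form of rank $m$ in $\M_u^L$. Since $\M$ is right dense, this morphism is dominant.

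For $u$ in $G$ we have
\[
\dim\M_u^L=rn-2r=\binom{2r}{2},
\]
so $\M_u^L$ corresponds to the whole of $\Alt(T)$. As $\ker\beta=R_u$, we may identify $T$ with $V/R_u$ by means of $\beta$. Then $\alpha$ becomes a surjection $\theta_u:V\to V/R_u$ with kernel $Ku$.

Let $v\in G$ be independent of $u$. Every form in $\M$ vanishes on $\{v\}\times R_v$, and two vectors of $T$ on which all alternating forms vanish are linearly dependent. Therefore
\begin{equation}\label{projection}
\text{the image of $R_v$ in $V/R_u$ is contained in $K\theta_u(v)$.}
\end{equation}

Choose $u_1$, $u_2$ in $G$ such that $R_1=R_{u_1}$ and $R_2=R_{u_2}$ are different. Put $\theta_i=\theta_{u_i}$, and let $\bar\theta_i$ be its composite with the projection onto $V/(R_1+R_2)$. By \eqref{projection}, both $\bar\theta_1$ and $\bar\theta_2$ have kernel $Ku_1+Ku_2$.

For general $v$, the line $R_v$ is not contained in $R_1+R_2$. By \eqref{projection}, its image in $V/(R_1+R_2)$ is then spanned by each of $\bar\theta_1(v)$ and $\bar\theta_2(v)$. An automorphism with a dense set of eigenvectors is a scalar. Hence, after rescaling $\theta_2$, we may assume that $\bar\theta_1=\bar\theta_2$. Since $R_1\cap R_2=0$, there is a unique linear map $\theta:V\to V$ that induces both $\theta_1$ and $\theta_2$.

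Let $v$ be general and let $y$ span $R_v$. We have $y\equiv\lambda_i\theta(v)$ modulo $R_i$ for suitable scalars $\lambda_i$. Reduction modulo $R_1+R_2$ shows that $\lambda_1=\lambda_2$, and so $y=\lambda_1\theta(v)$. Thus $R_v=K\theta(v)$ for general $v$. It follows that $\theta$ is invertible, and that $f(v,\theta v)=0$ for all $f$ in $\M$ and all $v$ in $V$. Hence $\M$ is equivalent to a subspace of $\Alt(V)$. Finally, $\dim\Alt(V)=rn$.
\end{proof}

\begin{theorem}\label{equality}
Let $K$ be algebraically closed, let $\M$ be a non-zero subspace of $\Bil(V)$, and let $r=|\rank(\M)|$. Then $\dim\M=rn$ if and only if one of the following holds.

{\rm(a)} $\M=A\otimes V^*$ for an $r$-dimensional subspace $A$ of $V^*$.

{\rm(b)} $\M=V^*\otimes A$ for an $r$-dimensional subspace $A$ of $V^*$.

{\rm(c)} $n=2r+1$ and $\M$ is equivalent to $\Alt(V)$.
\end{theorem}

\begin{proof}
Each of the spaces listed has dimension $rn$. For the converse, we use induction on the largest rank $m$. If $m=1$, the result is the familiar fact that the members of a space of rank one forms have a common left factor or a common right factor. Suppose that $m\geq2$. By Lemma \ref{glue} and symmetry, we may assume that $\M$ is not left dense. We note that only in case (a) can a non-zero vector lie in the left radical of every form.

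Let $u$ be general. Then $\M_u^L$ has no form of rank $m$, and its dimension is at least $(r-1)n$. By Theorem \ref{main_bound}, it has dimension exactly $(r-1)n$ and has exactly $r-1$ ranks.

Suppose first that $r\geq2$. By induction, $\M_u^L=A_u\otimes V^*$ with $\dim A_u=r-1$. Put
\[
A=\{\phi\in V^*:\phi\otimes V^*\leq\M\}.
\]
Then $A_u=\{\phi\in A:\phi(u)=0\}$. Since $A\neq0$ and $u$ is general, $A_u$ is a hyperplane of $A$. Hence $\dim A=r$ and $\M=A\otimes V^*$.

Now suppose that $r=1$, so that $\M$ has constant rank $m\geq2$ and dimension $n$. We shall obtain a contradiction. Lemma \ref{bruns}, applied to $\M$, gives $n\leq2n-2m+1$. The map $\epsilon_u:\M\to V^*$ is bijective for general $u$, so its determinant is a non-zero homogeneous polynomial $P(u)$ of degree $n$. The zero set of $P$ is the union of the left radicals of the non-zero forms in $\M$. It therefore equals the irreducible variety $Y=Y(\M)$. Thus $\dim Y=n-1$, and $P$ is a scalar multiple of a power of an irreducible polynomial.

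By Lemma \ref{incidence}, $\epsilon_u$ has rank at most $m-1$ on $\M$ for each $u$ in $Y$. Hence $P$ vanishes at every point of $Y$ to order at least
\[
n-m+1\geq\frac{n+1}{2}.
\]
By considering a smooth point of $Y$, we see that the irreducible factor of $P$ has multiplicity greater than $n/2$. It is therefore a linear form $\psi$, and $Y=\ker\psi$.

Let $\pi$ be a projection of $V$ onto $Y$, and put $f^\flat(x,y)=f(\pi x,y)$. If $f$ is a non-zero member of $\M$, then $\rad_Lf\leq Y$, and so $f^\flat$ has rank $m-1$. The forms $f^\flat$ thus make up an $n$-dimensional space of constant rank $m-1$, and $\ker\pi$ lies in all their left radicals. By induction, this space is $\phi\otimes V^*$ for some $\phi$. Consequently
\[
\M=\{\phi\otimes\xi+\psi\otimes\Theta(\xi):\xi\in V^*\}
\]
for an endomorphism $\Theta$ of $V^*$. An eigenvector of $\Theta$ yields a form of rank one in $\M$, which is the desired contradiction.
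\end{proof}

\section{Dimension bounds over other fields}

\noindent The field $K$ is now arbitrary. The second case of the next proof adapts the proof of Theorem 16 of \cite{G3}.

\begin{lemma}\label{descent}
Let $\M$ be a non-zero subspace of $\Bil(V)$ with largest rank $m$, and suppose that $|K|\geq m+1$. Then $\M$ has a subspace containing no form of rank $m$, whose codimension is at most $n$ if $m$ is odd, and at most $\max(n,2m-1)$ if $m$ is even.
\end{lemma}

\begin{proof}
Let $\overline{\M}$ be the extension of $\M$ to an algebraic closure of $K$. A homogeneous polynomial of degree at most $|K|$ that vanishes at all $K$-rational points is zero. Applying this to the minors of size $m+1$, we see that $\overline{\M}$ also has largest rank $m$.

Suppose that $\overline{\M}$ is not left dense. The integer $s$ of Lemma \ref{incidence} is then less than $m$. By that lemma, some minor of size $s+1$ of the matrix of $\epsilon_u$ on $\M$ is a non-zero polynomial in $u$ that vanishes on $Y(\overline{\M})$. Its degree is at most $m$, so it is non-zero at some $u$ in $V$. The subspace $\M_u^L$ then has the required properties. We argue in the same way if $\overline{\M}$ is not right dense.

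Suppose that $\overline{\M}$ is both left and right dense. Then $m$ is even by Theorem \ref{structure}. By Lemma \ref{incidence}, the spaces $\epsilon_u(\M)$ and $\eta_w(\M)$ have dimension at most $m$ for all $u$ and $w$. Choose $u$, $w$ in $V$ so that $g(u,w)\neq0$ for some $g$ in $\M$. By Lemma \ref{atkinson}, $\M_u^L\cap\M_w^R$ contains no form of rank $m$. The space $\eta_w(\M_u^L)$ annihilates $u$, so it is a proper subspace of $\eta_w(\M)$. Hence the intersection has codimension at most $2m-1$.
\end{proof}

Induction on the number of ranks now gives the following extension of Theorems 17 and 18 of \cite{G3}.

\begin{theorem}\label{parity}
Let $\M$ be a subspace of $\Bil(V)$ with largest rank $m$, let $r=|\rank(\M)|$, and suppose that $|K|\geq m+1$. Then
\[
\dim\M\leq rn+\sum_i(2i-1-n),
\]
where the sum extends over the even members $i$ of $\rank(\M)$ that exceed $\lceil n/2\rceil$. In particular, $\dim\M\leq rn$ if there are no such members.
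\end{theorem}

\begin{corollary}
Let $m$ be odd and suppose that $|K|\geq m+1$. Then a subspace of $\Bil(V)$ of constant rank $m$ has dimension at most $n$.
\end{corollary}

Over a finite field we can combine this with a counting argument, of the kind introduced by Delsarte \cite{D}. The case $r=1$ of the first inequality below is proved in \cite{G2}.

\begin{theorem}\label{finite}
Let $K=\mathbb{F}_q$, and let $\M$ be a non-zero subspace of $\Bil(V)$ with $r$ ranks, the largest being $m$. Then
\[
\dim\M\leq\sum_{i\in\rank(\M)}(2n-i).
\]
If $q\geq m+1$, then $\dim\M\leq r(3n-1)/2$.
\end{theorem}

\begin{proof}
Put $d=\dim\M$. We may assume that $d>rn$. For $0\leq k\leq r$, counting pairs $(f,\bu)$ in two ways gives
\[
\sum_{f\in\M}q^{k(n-\rank f)}=\sum_{\bu\in V^k}|\M_\bu|.
\]
Each term on the right is divisible by $q^{d-rn}$. Hence $q^{d-rn}$ divides
\[
\sum_{f\in\M}\ \prod_{i\in\rank(\M)}\bigl(q^{n-\rank f}-q^{n-i}\bigr)=\prod_{i\in\rank(\M)}q^{n-i}(q^i-1),
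\]
where we have used the fact that only $f=0$ contributes to the sum. This proves the first inequality.

If $q\geq m+1$, Theorem \ref{parity} shows that $d$ is at most the sum of the numbers $\max(n,2i-1)$. We add this bound to the first one, and use the inequality
\[
\max(n,2i-1)+2n-i\leq3n-1,
\]
valid for $1\leq i\leq n$.
\end{proof}

\section{A constant rank subspace of alternating forms}

\noindent We end by showing that the hypotheses of Theorems \ref{main_bound} and \ref{parity} cannot simply be omitted. The construction uses a cyclic algebra of degree $3$ with a unitary involution; for these, see Section 19 of \cite{KMRT}. It was suggested by the well known fact that $\mathfrak{pgl}_3$ acts on the $7$-dimensional Lie algebra $\mathfrak{psl}_3$ in characteristic $3$.

\begin{theorem}\label{example}
There are infinite fields $K$, of characteristic $3$ and of characteristic $0$, such that $\Alt(K^7)$ contains a subspace of dimension $8$ and constant rank $6$.
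\end{theorem}

\begin{proof}
Let $\Lambda=\mathbb{F}_9(s,x_1,x_2,x_3)$ be a rational function field, and let $\iota\in\mathbb{F}_9$ satisfy $\iota^2=-1$. Let $\sigma$ be the automorphism of $\Lambda$ that fixes $\mathbb{F}_9(s)$ and sends $x_1$, $x_2$, $x_3$ to $x_2$, $x_3$, $x_1$. Let $\lambda\mapsto\bar\lambda$ be the automorphism that fixes the four variables and sends $\iota$ to $-\iota$. Let $E$ be the fixed field of $\sigma$, and let $K$ be the fixed field of both automorphisms.

Put $\kappa=(s+\iota)/(s-\iota)$, and form the cyclic $E$-algebra
\[
\Delta=\Lambda\oplus\Lambda z\oplus\Lambda z^2,\qquad z\lambda=\sigma(\lambda)z,\quad z^3=\kappa.
\]
The $(s+\iota)$-adic valuation of $\Lambda$ is invariant under $\sigma$ and takes the value $1$ on $\kappa$. Hence $\kappa$ is not a norm from $\Lambda$ to $E$, and $\Delta$ is a division algebra.

Since $\kappa\bar\kappa=1$, there is an involution $*$ of $\Delta$ with $\lambda^*=\bar\lambda$ and $z^*=z^{-1}$. Define a second involution by $\tau(y)=x_1^{-1}y^*x_1$, so that $z\tau(z)=x_1/x_2$. The elements fixed by $\tau$ form a $9$-dimensional $K$-space $J$. They are the elements
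\[
h=\lambda+\mu z+\tau(\mu z),\qquad\lambda,\mu\in\Lambda,\quad\bar\lambda=\lambda.
\]
Writing $\Trd$ for the reduced trace and $\Tr$ for the trace from $\Lambda$ to $E$, we have
\[
\Trd(h)=\Tr(\lambda),\qquad\Trd(h^2)=\Tr(\lambda^2)+2\Tr(\mu\bar\mu\,x_1/x_2).
\]

We claim that if $\Trd(h)=\Trd(h^2)=0$, then $h\in K$. In characteristic $3$, the equation $\Tr(\lambda)=0$ implies that $\Tr(\lambda^2)=2(\lambda-\sigma\lambda)^2$. We therefore have
\[
\nu_0\bar\nu_0+\nu_1\bar\nu_1\frac{x_1}{x_2}+\nu_2\bar\nu_2\frac{x_2}{x_3}+\nu_3\bar\nu_3\frac{x_3}{x_1}=0,
\]
where $\nu_0=\lambda-\sigma\lambda$ and $\nu_l=\sigma^{l-1}(\mu)$ for $l=1,2,3$. Consider the lexicographic valuation of $\Lambda$ in the variables $x_1$, $x_2$, $x_3$, with values in $\mathbb{Z}^3$. The non-zero terms of the sum have values that are different modulo $2\mathbb{Z}^3$. Hence every $\nu_l$ is zero, and the claim follows.

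For $h$ in $J$, define an alternating form on $J$, with values in $K$, by
\[
f_h(x,y)=\iota\Trd\bigl(h(xy-yx)\bigr).
\]
The trace form on $J$ is non-degenerate, so the radical of $f_h$ is the centralizer of $h$ in $J$. If $h\in K$, then $f_h=0$. If $h\notin K$, its centralizer in $\Delta$ is the cubic field $E(h)$. In this case the radical has basis $1$, $h$, $h^2$, and $f_h$ has rank $6$.

Let $J_0$ be the kernel of $\Trd$ on $J$. This hyperplane contains $1$, because the characteristic is $3$. By the claim, $J_0$ does not contain the radical of $f_h$ when $h\notin K$. The restriction of $f_h$ to $J_0$ therefore still has rank $6$. These restrictions induce an $8$-dimensional space of alternating forms of constant rank $6$ on the $7$-dimensional space $J_0/K$.

Finally, take a discrete valuation ring of characteristic $0$ with residue field $K$, and lift a basis of our space to alternating matrices over this ring. A non-trivial linear combination of the lifts over the field of fractions can be scaled so that it reduces to a matrix of rank $6$. Being alternating of size $7$, it has rank exactly $6$. This gives the example in characteristic $0$.
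\end{proof}

\end{document}
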